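\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{T1}{Theorem 1}
\newtheorem*{T2}{Theorem 2}
\newtheorem*{C3}{Corollary 3}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\kb}{{\bar k}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{The Reductive and Pseudo-reductive Subgroups of $G_2$\\ over an Arbitrary Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract.} Let $G$ be any group of type $G_2$ over any field $k$. We classify, up to $G(k)$-conjugacy, all connected reductive $k$-subgroups of $G$ other than tori, and all pseudo-reductive $k$-subgroups which are not reductive. We also decide which of them are $G$-completely reducible over $k$. This extends the classification of \cite{St}, where $k$ is algebraically closed.}

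\section{Introduction}

Let $k$ be a field of characteristic $p\geq0$, with separable and algebraic closures $k_s\subseteq\kb$. Recall that a $k$-group of type $G_2$ has the form $G=\Aut(C)$ for an octonion algebra $C$. By a \emph{subgroup} we mean a smooth connected closed $k$-subgroup, and \emph{conjugate} means $G(k)$-conjugate. The \emph{type} of a subgroup $X$ is the $G(\kb)$-class of $X_\kb$, and $X'$ is its derived group. We write $n$ and $\tr$ for the norm and trace of a composition algebra, and a superscript $0$ for the elements of trace zero.

For a quaternion algebra $H$ and $c\in k^\times$, let $\Cay(H,c)=H\oplus Hv$ be the Cayley--Dickson double with $v^2=c$. For subalgebras $E_1,E_2\subseteq H$ put
\[M(E_1,E_2)=\{(g,h)\in GL_1(E_1)\times GL_1(E_2): n(g)=n(h)\}/\Gm .\]
This group acts on $\Cay(H,c)$ by $a+bv\mapsto gag^{-1}+(hbg^{-1})v$. Thus $M=M(H,H)$ has type $\bar A_1\tilde A_1$, with long root factor $\bar A_1=M(k,H)$ and short root factor $\tilde A_1=M(H,k)$. Let $D(H,c)\cong PGL_1(H)$ be the diagonal subgroup $g=h$. Its type is called $D$ when $p\neq2$ and $Z_1$ when $p=2$. For $p>0$ and $r\neq s$ with $\min(r,s)=0$, let $D_{r,s}$ be the type of the image of $SL_2$ in $M$ under $x\mapsto(x^{(p^s)},x^{(p^r)})$.

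When $p=2$, the form $\tr(xyz)$ on $H^0$ is alternating. A basis of $H^0$ on which it takes the value $d\in k^\times$ gives an embedding of $PGL_1(H)$ in the subgroup $SL_3$ of the split group $G_2$. We call the image $Z_2(H,d)$, and its type $Z_2$. The names $Z_1,Z_2$ agree with those of \cite{St}.

Our main result is the following.

\begin{T1} Let $X\neq G$ be a reductive subgroup of $G$ which is not a torus. Then $X$ has one of the types below. The conjugacy classes of each type are in bijection with the parameters which satisfy the stated condition.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Type & $p$ & Parameters & Condition\\
\hline
$\bar A_1\tilde A_1$, $\bar A_1$, $\tilde A_1$ & any & $H$ & $H\hookrightarrow C$\\
$M(E,H)$, $M(H,E)$ & any & $(H,E)$ & $E\hookrightarrow H\hookrightarrow C$\\
$A_2$ & any & $E$ & $E\hookrightarrow C$\\
$\tilde A_2$ & $3$ & $(A,\tau)$ & $n_C\cong\langle1\rangle\perp q_\tau$\\
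$Z_1$ & $2$ & $(H,c)$ & $C\cong\Cay(H,c)$\\
$Z_2$ & $2$ & $(H,d)$ & $C$ split\\
$D$ & $\neq2$ & $(H,c,\{u,u^{-1}\})$ & $C\cong\Cay(H,c)$\\
$D_{r,s}$ & odd & $(H,c)$ & $C\cong\Cay(H,c)$\\
$D_{r,s}$ & $2$ & one class & $C$ split\\
principal $A_1$ & $0$ or $\geq7$ & $H$ & $C\cong\Cay(H,-15)$\\
\hline
\end{tabular}
\end{center}
\end{T1}

We explain the notation. Algebras are taken up to $k$-isomorphism. Here $H$ is a quaternion algebra, $E$ is a quadratic \'etale algebra, $c\in k^\times/k^{\times2}$ and $d\in k^\times/k^{\times3}$. The parameter $u$ lies in the group of norm one elements of $k[x]/(x^2-c)$, modulo its cubes. The pair $(A,\tau)$ is a central simple algebra of degree $3$ over a quadratic \'etale algebra, with a unitary involution. The second coefficient of the reduced characteristic polynomial defines a quadratic form on the skew elements of trace zero, modulo the central ones; this seven-dimensional form is $q_\tau$.

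Over an imperfect field it is natural to ask for more. A subgroup is \emph{pseudo-reductive} if it has no non-trivial unipotent normal subgroup (smooth, connected and defined over $k$, as always). We classify these too. Below, $K$ denotes an inseparable quadratic field extension of $k$, and $R_{K/k}$ is Weil restriction. For $p=2$, the quaternion algebra $[a,b)$ is generated by $x,y$ with $x^2+x=a$, $y^2=b$ and $yx=(x+1)y$.

\begin{T2} A pseudo-reductive subgroup of $G$ is reductive unless $p=2$ and $k$ is imperfect. In that case the non-reductive ones are exactly the following.
\begin{enumerate}
\item[(i)] The groups $M(K,H)$ and $M(H,K)$, of dimension $4$. There is one class of each for every pair $(H,K)$ with $K\hookrightarrow H\hookrightarrow C$.
\item[(ii)] The commutative groups $M(K,E)$ and $M(E,K)$, where $K,E\hookrightarrow H\hookrightarrow C$. For given $(H,K,E)$ the classes of each are in bijection with $n(H^\times)/n(K^\times)n(N_{H^\times}(E))$.
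\item[(iii)] The pointwise stabilisers $F_K$ of subfields $K\subset C$. These have dimension $8$ and absolute root system $BC_1$. There is one class for every $K$ which embeds in $C$.
\item[(iv)] Groups $Y\cong R_{K/k}(PGL_1(B))$, of dimension $6$, and their derived groups, of dimension $5$. The classes of each are in bijection with the pairs $(c,B)$ such that $C\cong O(c,B)$. Here $1\neq c\in k^\times/k^{\times2}$ and $B$ is a quaternion algebra over $K=k(\sqrt c)$. Writing $B=[a,b)$ with $a\in k$ and $b=b_0+b_1\sqrt c$, the algebra $O(c,B)$ is $\Cay([a,cb^2),b_0)$ if $b_0\neq0$, and is split if $b_0=0$.
\end{enumerate}
\end{T2}

Following Serre \cite{Se2}, a subgroup is \emph{$G$-completely reducible over $k$} ($G$-cr over $k$) if every parabolic $k$-subgroup containing it has a Levi $k$-subgroup containing it.

\begin{C3} A pseudo-reductive subgroup of $G$ fails to be $G$-cr over $k$ if and only if $p=2$, $G$ is split, and it is conjugate to some $D(H,1)$ or $Z_2(H,d)$. These are pairwise non-conjugate, as $H$ runs over all quaternion algebras and $d$ over $k^\times/k^{\times3}$.

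If $p=2$ and $c$ is not a square, then the simple group $D(H,c)$ lies in no proper parabolic $k$-subgroup, although it is not $G$-cr over $\kb$.
\end{C3}

For $k=\kb$ this returns the two non-$G$-cr classes of \cite[Thm 1, Cor.~2]{St}. For $k=\mathbb F_q$ with $q$ even there are $1+\gcd(3,q-1)$ classes.

\begin{remark} We use the classification of \cite{St} as an input. It has since been extended to larger exceptional groups, still over algebraically closed fields; see \cite{St2,LT,LT2} and the survey \cite{LST}. Over general fields the first three rows of Theorem 1 are essentially classical \cite{SV}. Embeddings of groups of type $A_1$ and $A_2$ are studied in \cite{Ho,Fi,BGL}, and maximal subgroups of maximal rank in \cite{Ser}. The row $\tilde A_2$ reflects the known link between octonions and forms of $\mathfrak{psl}_3$ in characteristic $3$ \cite{AEMN}. We know of no earlier classification of the subgroups of type $A_1$ over all fields, nor of the pseudo-reductive subgroups.
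\end{remark}

\begin{remark} Subgroups which are $G$-cr over $k$ but not over $\kb$ were found by Uchiyama \cite{U}, and connected non-abelian ones in $F_4$ by Bannuscher, Litterick and Uchiyama \cite{BLU}. As in those papers, the cause here is a non-smooth centraliser. Pseudo-reductive groups with root system $BC_n$ are constructed in \cite[Ch.~9]{CGP} and \cite{BRSS}; our concern is their occurrence in $G_2$. We do not treat disconnected subgroups, and for the conjugacy of tori we refer to \cite{BGL,Fi}.
\end{remark}

\section{Preliminaries}

Stabilisers, centralisers and normalisers are scheme-theoretic, and $H^1$ is fppf cohomology. We write $C^X$ for the fixed algebra of $X$, and $\langle\ ,\ \rangle$ for the polar form of $n$.

We use the following standard facts; see \cite[Ch.~1, 2]{SV}. The product in $\Cay(H,c)$ is
\[(a+bv)(a'+b'v)=(aa'+c\,\overline{b'}b)+(b'a+b\overline{a'})v,\]
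and the norm is $n(a)-c\,n(b)$. Any anisotropic vector orthogonal to a composition subalgebra may be used to double it. Composition algebras with similar norms are isomorphic, and an isomorphism between composition subalgebras of $C$ extends to an automorphism of $C$.

The stabiliser of $H$ is $M$, and its pointwise stabiliser is $\bar A_1$. The centre $Z(M)\cong\mu_2$ acts by scaling $v$ and has fixed algebra $H$. The projections $\pi_1,\pi_2:M\to PGL_1(H)$ have kernels $\bar A_1$ and $\tilde A_1$. The split algebra is $(k\times k)\oplus W\oplus W^*$ with $\dim W=3$, and the stabiliser of $k\times k$ is $SL(W)\rtimes\mathbb Z/2$. Call a subspace \emph{null} if all products in it vanish. Proper parabolic $k$-subgroups exist only when $C$ is split, and the maximal ones are the stabilisers of null lines and null planes.

For split $G$ we take the root notation of \cite{St}. The root elements $x_1,\dots,x_6$ and root groups $U_1,\dots,U_6$ belong to the roots $(1,0)$, $(0,1)$, $(1,1)$, $(2,1)$, $(3,1)$, $(3,2)$, the first simple root being short. Let $\e\in C$ be a vector of the highest weight $(2,1)$, and let $P$ be the parabolic subgroup fixing the null line $k\e$. Put
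\[Q=R_u(P)=U_1U_3U_4U_5U_6,\quad Q(2)=U_4U_5U_6,\quad Q(3)=U_5U_6,\]
and let $L_0=\langle U_2,U_{-2}\rangle$ and $F_0=L_0Q$. The standard maximal torus $T_0$ of $L_0$ has weight $2$ on $U_2$, weight $1$ on $U_3,U_6$, weight $0$ on $U_4$ and weight $-1$ on $U_1,U_5$.

We have $C^{T_0}=C^{L_0}\cong M_2(k)$ with $\e=e_{12}$, and $x_4(s)$ acts on this algebra as conjugation by $1+s\e$. The group $L_0Q(3)$ is the stabiliser of $\e$ in $SL(W)$, and it commutes with $U_4$. Reading off fixed vectors in $W$ and $W^*$ gives
\begin{equation}\label{fix}
\dim C^{Q(3)}=5,\qquad C^{L_0Q(3)}=\Delta,\qquad C^{F_0}=k[\e],
\end{equation}
where $\Delta$ is the algebra of upper triangular matrices in $M_2(k)$. When $p=2$ we need the commutator relations
\begin{equation}\label{comm}
\begin{gathered}
{[x_1(s),x_2(t)]}\equiv x_3(st)x_4(s^2t)\bmod Q(3),\qquad [x_1(s),x_3(t)]=x_5(s^2t)x_6(st^2),\\
[x_1(s),x_4(t)]=x_5(st),\qquad [x_3(s),x_4(t)]=x_6(st).
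\end{gathered}
\end{equation}
In that case $Q(3)=[Q,Q]$, and $Q(3)$ is central in $Q$.

\begin{lemma}\label{geom} Let $k=\kb$. Every non-trivial proper semisimple subgroup of $G$ has exactly one of the semisimple types in Theorem 1. Those lying in a proper parabolic subgroup have type $\bar A_1$, $\tilde A_1$, $Z_1$ or $Z_2$. Of these, $\tilde A_1$ lies in no conjugate of $P$, and the others lie in no stabiliser of a null plane.
\end{lemma}
\begin{proof} The first two statements are \cite[Thm 1, Cor.~3]{St} for $p>0$, and go back to Dynkin \cite{Dy} for $p=0$. A subgroup of type $A_1$ in a maximal parabolic lies in its derived group. Its maximal torus is therefore a long coroot torus in the case of $P$, and a short one in the other case. These tori have fixed algebras of dimension $4$ and $2$ respectively, and among the four types only $\tilde A_1$ gives dimension $2$.
\end{proof}

\begin{lemma}\label{stab} The stabilisers of $\e$ and of $k\e$ are smooth, so they equal $F_0$ and $P$.
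\end{lemma}
\begin{proof} Let $\gamma$ be a root of $Q$, with root vectors $e_{\pm\gamma}$. If $\gamma\neq(2,1)$, then the weight of $\e$ pairs to $1$ with $\gamma^\vee$, so $e_\gamma e_{-\gamma}\e=\pm\e$. If $\gamma=(2,1)$, then $e_{-\gamma}\e=\pm[e_{21},e_{12}]$. So the five vectors $e_{-\gamma}\e$ are non-zero, and they have distinct weights. Also $\e$ lies in $\Lie(G)\e$, its weight being fundamental. Hence the two orbit maps have differentials of ranks $6$ and $5$, which are the dimensions of the orbits.
\end{proof}

\begin{lemma}\label{twist} Let $X_0$ be a subgroup of $\Aut(C_0)$ with normaliser $N$. The conjugacy classes of subgroups of $G$ of the same type as $X_0$ are in bijection with the elements of $H^1(k,N)$ which twist $C_0$ into $C$.
\end{lemma}
\begin{proof} The pair $(C_0,X_0)$ has automorphism group scheme $N$. By descent, $H^1(k,N)$ classifies the pairs which become isomorphic to it over $\kb$. Two pairs $(C,X_1)$ and $(C,X_2)$ are isomorphic exactly when $X_1$ and $X_2$ are conjugate.
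\end{proof}

Finally we quote \cite[1.1.9, 1.2.3, 1.2.4, 1.2.6, 2.3.10, 3.4.6]{CGP}.

\begin{lemma}\label{pr} Pseudo-reductivity may be tested over $k_s$. Let $X$ be pseudo-reductive, with maximal $k$-torus $T$.
\begin{enumerate}
\item[(i)] If $X$ is solvable then it is commutative. In general $C_X(T)$ is commutative and pseudo-reductive, and $X=X'C_X(T)$.
\item[(ii)] If $k=k_s$, then the non-zero weights of $T$ on $\Lie X$ form a root system, which is reduced unless $p=2$. Moreover $X$ has a Levi subgroup, that is, a reductive subgroup $X_0\geq T$ with $X_\kb=(X_0)_\kb\ltimes R_u(X_\kb)$.
\end{enumerate}
\end{lemma}

\section{Reductive subgroups: proof of Theorem 1}

\begin{lemma}\label{rows} The first three rows of the table are correct. Every reductive subgroup which is neither semisimple nor a torus occurs in the second row.
\end{lemma}
\begin{proof} If $X$ has type $\bar A_1\tilde A_1$, $\bar A_1$ or $\tilde A_1$, then $C^{Z(X)}$ is a quaternion subalgebra. If $X$ has type $A_2$, then $C^X$ is quadratic \'etale. In each case the subalgebra determines $X$, as one sees over $\kb$. All such subalgebras occur, and isomorphic ones are conjugate.

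A reductive $X$ which is neither semisimple nor a torus has rank $2$. So $X'$ has type $\bar A_1$ or $\tilde A_1$ and determines some $H$. Then $X\leq M$, and $X$ is the preimage under $\pi_1$ or $\pi_2$ of a maximal torus $GL_1(E)/\Gm$ of $PGL_1(H)$. The group $X$ determines $H$ and $E$. Conversely, isomorphic $E\subset H$ are conjugate by some $g\in H^\times$, and $(g,g)\in M(k)$.
\end{proof}

\begin{lemma} The row $\tilde A_2$ is correct.\end{lemma}
\begin{proof} Let $X$ be the standard $\tilde A_2$ in the split group. The short roots generate the character lattice. Hence $X\cong PGL_3$, and $C_G(X)$, which lies in the maximal torus, is trivial. The longest Weyl element induces an outer automorphism of $X$, so $N=\Aut(PGL_3)$. Thus $H^1(k,N)$ classifies the pairs $(A,\tau)$ \cite[\S29]{KMRT}.

As an $X$-module, $C^0$ is the simple module $\mathfrak{sl}_3/k$. Let the graph automorphism act on $\mathfrak{sl}_3/k$ by $x\mapsto-x^{\mathsf T}$, which has determinant $1$. Since $N$ acts on $C^0$ with determinant $1$ and the dimension is odd, the two $N$-modules are isomorphic. The norm and the second coefficient of the characteristic polynomial are invariant forms on this module, so they are proportional. Each is the sum of $\langle-1\rangle$ and three hyperbolic planes, so the ratio is a square. Twisting by $(A,\tau)$ now gives $n_C\cong\langle1\rangle\perp q_\tau$.
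\end{proof}

The remaining types are of type $A_1$. Each has a split representative in the split group, where $C=\Cay(M_2(k),1)$; for the principal $A_1$ see \cite{Se1}.

\begin{lemma}\label{cent} The centralisers of these representatives are as follows.
\[\begin{array}{c|ccccc}
X& Z_1&Z_2&D\ (p\neq2)&D_{r,s}&\text{principal}\\ \hline
C_G(X)&Z(M)&\Ga\rtimes\mu_3&\mu_3\rtimes Z(M)&Z(M)&1
\end{array}\]
\end{lemma}
\begin{proof} Put $H=M_2(k)$, and let $\phi$ be a point of $C_G(X)$ over a commutative $k$-algebra $\Lambda$.

\emph{Type $Z_1$.} Here $C\cong H\oplus H$ as a module. The $X$-endomorphisms of $H$ are spanned by the identity and $a\mapsto\tr(a)1$. Since $\phi(1)=1$ and $\tr(1)=0$, it follows that $\phi(a)=a+\tr(a)w$ for all $a\in H$ and some $w\in C_\Lambda$. So $\phi$ fixes $e_{12}$ and $e_{21}$, which generate $H$. Thus $\phi=(1,h)\in\bar A_1$, and $h$ is central because $\phi$ commutes with $X$.

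\emph{Type $Z_2$.} The module $W=H^0$ has only scalar endomorphisms. Its fixed space is a line, which we may take to be $k\e$, while $W^*$ has no non-zero fixed vector. So $X\leq L_0Q(3)$, the group $U_4$ centralises $X$, and $C^X=\Delta$. Now $\phi$ preserves $\Delta_\Lambda$ and its commutator space $\Lambda\e$. The relations $e_{11}\e=\e$ and $\e e_{11}=0$ force $\phi(e_{11})\in e_{11}+\Lambda\e$. After multiplying by a point of $U_4$, we may assume that $\phi$ fixes $e_{11}$. Then $\phi\in SL(W)$, and $\phi$ is a scalar on $W$. Hence $C_G(X)=U_4\rtimes\mu_3$.

\emph{Type $D$.} The algebra $C^X=k[v]$ is isomorphic to $k\times k$, and $X$ is absolutely irreducible on the corresponding $W$. So $C_G(X)\leq SL(W)\rtimes\mathbb Z/2$, and it meets $SL(W)$ in $\mu_3$. The involution in $Z(M)$ centralises $X$, negates $v$ and inverts $\mu_3$.

\emph{Type $D_{r,s}$.} For odd $p$, the summands $k$, $H^0$, $Hv$ of $C$ are non-isomorphic absolutely simple modules. For $p=2$, we have $X\cong SL_2$ and $Z(X)=Z(M)$. In both cases $\phi$ stabilises $H$. As $\pi_1$ and $\pi_2$ are surjective on $X$, the point $\phi$ lies in $\ker\pi_1\cap\ker\pi_2=Z(M)$.

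\emph{Principal $A_1$.} The module $C^0$ is absolutely simple, so $\phi$ acts on it by a scalar $\lambda$. There are $x,y\in C^0$ with $0\neq xy\in C^0$, so $\lambda^2=\lambda$ and $\phi=1$.
\end{proof}

{\it Proof of Theorem 1:} By Lemma \ref{geom} the list of types is complete, and only the last six rows remain. All automorphisms of a group of type $A_1$ are inner, so $N=X\,C_G(X)$. For $D_{r,s}$ with $p=2$ this gives $N=SL_2$. Then $H^1(k,N)$ is trivial, and Lemma \ref{twist} gives that row. In all other cases $X\cong PGL_2$ and $N=X\times C_G(X)$. We apply Lemma \ref{twist} to each in turn, recalling that $H^1(k,PGL_2)$ classifies quaternion algebras.

\emph{Type $Z_1$.} The set $H^1(k,PGL_2\times\mu_2)$ consists of the pairs $(H,c)$. The corresponding twist is $\Cay(H,c)$ with its subgroup $D(H,c)$.

\emph{Type $Z_2$.} Every twist of $\Ga$ by the linear action of $\mu_3$ is again $\Ga$. Hence $H^1(k,\Ga\rtimes\mu_3)=H^1(k,\mu_3)=k^\times/k^{\times3}$. All classes come from $PGL_2\times\mu_3\leq SL(W)$, so the twisted algebra is split. Twisting replaces $W$ by $H^0$ and rescales its volume form, which gives the groups $Z_2(H,d)$.

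\emph{Type $D$.} Twisting by $PGL_2\times Z(M)$ gives $\Cay(H,c)$ as before. Put $E=k[v]$, and let $E^1$ be its norm one torus. The twisted form of $\mu_3$ is the kernel $\mu$ of cubing on $E^1$. So the classes above $(H,c)$ form $H^1(k,\mu)$ modulo inversion. The group $H^1(k,E^1)=k^\times/n(E^\times)$ is killed by $2$. Therefore $H^1(k,\mu)\to H^1(k,E^1)$ is zero, and $H^1(k,\mu)=E^1(k)/E^1(k)^3$. The action of $\mu$ on $E^\perp$ extends to an isometric action of $E^1$ by scalars. So twisting by these classes does not change the norm form, and the algebra is still $\Cay(H,c)$.

\emph{Type $D_{r,s}$, $p$ odd.} The parameters are again $(H,c)$, and we must identify the twisted algebra. Let $\Gamma\leq PGL_2$ be the four-group generated by $i=\diag(1,-1)$ and $j=e_{12}+e_{21}$. The quaternion algebra $H=(a,b)$ comes from the class $(a,b)\in H^1(k,\Gamma)$. A Frobenius twist multiplies the lifts $\sqrt{-1}\,i$ and $\sqrt{-1}\,j$ in $SL_2$ by the same sign. So the embeddings of $\Gamma$ in $M$ through $D$ and through $D_{r,s}$ differ by a homomorphism $\chi:\Gamma\to Z(M)$ with $\chi(i)=\chi(j)$. The twisted algebra is therefore $\Cay(H,c)$ or $\Cay(H,abc)$. These are isomorphic, because $ab$ is a norm from $H$.

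\emph{Principal $A_1$.} The parameter is $H$, and the twisted $C^0$ is the absolutely simple seven-dimensional summand of $S^3(H^0)$. Let $y_1,y_2,y_3$ be an orthogonal basis of $H^0$ with norms $q_1,q_2,q_3$, so that $q_1q_2q_3$ is a square. The monomials are orthogonal for the induced form on $S^3(H^0)$. The values of this form on $y_i^3$, $y_iy_j^2$ and $y_1y_2y_3$ are $6q_i^3$, $2q_iq_j^2$ and $q_1q_2q_3$. Our summand is the orthogonal complement of $\omega H^0$, where $\omega=\sum y_j^2/q_j$.

For $\{i,j,l\}=\{1,2,3\}$, the span of $y_i^3,y_iy_j^2,y_iy_l^2$ carries the form $q_i\langle6,2,2\rangle$. It contains the orthogonal vectors $\omega y_i$ and $y_i(y_j^2/q_j-y_l^2/q_l)$, with values $10q_i$ and $4q_i$. By determinants, the complement of $\omega y_i$ in this span is $q_i\langle1,15\rangle$. Hence $n_{C^0}$ is a multiple of $\langle1\rangle\perp\langle1,15\rangle\otimes n_{H^0}$. This form has determinant $15$, while $n_{C^0}$ has determinant $1$. So the multiplier is $15$ modulo squares, and $n_C\cong\langle1,15\rangle\otimes n_H$. That is, $C\cong\Cay(H,-15)$. \qed

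\section{Subgroups fixing an inseparable field}

In this section $p=2$. We construct the groups in parts (iii) and (iv) of Theorem 2.

\begin{lemma}\label{rad} Let $k=\kb$, and let $X_0\leq F_0$ be of type $A_1$. Let $R$ be a subgroup of $Q$ which is normalised but not centralised by $X_0$. Then $R$ is $Q(3)$, $Q(2)$ or $Q$.
\end{lemma}
\begin{proof} The group $X_0$ acts on $Q/Q(3)$ and $Q(3)$ through its image $F_0/Q\cong L_0$. This image is transitive on the non-identity elements of $Q/Q(2)$ and on those of $Q(3)$.

If $R\leq Q(2)$, then $1\neq[X_0,R]\leq Q(3)$. So $R\geq Q(3)$, and $R$ is $Q(3)$ or $Q(2)$.

Otherwise $R$ maps onto $Q/Q(2)$. For each $s\neq0$ it then has an element congruent to $x_1(s)$ modulo $Q(2)$. Taking the commutator with $x_2(s^{-1})$ and using \eqref{comm}, we get $x_3(1)x_4(s)\in RQ(3)$. So $U_4\leq RQ(3)$ and $RQ(3)=Q$. As $Q(3)$ is central, $[R,R]=[Q,Q]=Q(3)$. Hence $R=Q$.
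\end{proof}

Let $K=k(v)\subset C$ be a field with $v^2=c\in k\setminus k^2$. Then $\tr v=0$ and $n(v)=c$.

\begin{lemma}\label{field} There is a quaternion subalgebra $H$ orthogonal to $v$, so that $C=\Cay(H,c)$. Every subfield of $C$ which is $k$-isomorphic to $K$ is conjugate to $K$.
\end{lemma}
\begin{proof} Choose $x$ with $\tr x=1$ and $\langle x,v\rangle=0$. Then $E=k[x]$ is \'etale and $E\oplus Ev$ is a quaternion algebra. For an anisotropic $y$ orthogonal to it, take $H=E\oplus Ey$.

Suppose $v'\in C$ also has square $c$. By Witt's extension theorem \cite[8.3]{EKM}, some isometry of $C$ fixes $1$ and sends $v$ to $v'$. Let $x'$ be the image of $x$. Then $x\mapsto x'$, $v\mapsto v'$ defines an isomorphism of quaternion subalgebras, and this extends to $C$.
\end{proof}

Over $K$ the vector $\e=v+\sqrt c$ is null, and we use the notation of Section 2 for this $\e$. By Lemma \ref{stab}, the groups $P$, $Q$, $Q(2)$, $Q(3)$ are defined over $K$. By the same lemma, $F=F_K$ is smooth and connected, with $F_\kb=F_0$. The weights of $T_0$ show that its root system is $BC_1$.

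Put $D=D(H,c)\leq F$, and note that $C^D=K$. Choose a maximal $k$-torus $T$ of $D$, and define the subgroup
\[Y=Y(D)=\langle D,\,C_F(T)\rangle .\]

\begin{prop}\label{Y}
\begin{enumerate}
\item[(i)] $Y_\kb=D_\kb\,Q(2)$ and $Y'_\kb=D_\kb\,Q(3)$.
\item[(ii)] $F$, $Y$ and $Y'$ are pseudo-reductive and not reductive.
\item[(iii)] The natural inclusion $D\to R_{K/k}(D_K)$ extends to an isomorphism $Y\cong R_{K/k}(D_K)$.
\item[(iv)] An element of $G(k_s)$ which normalises $Y$ or $Y'$ lies in $Y(k_s)$.
\end{enumerate}
\end{prop}
\begin{proof} (i) Work over $\kb$, with $T=T_0$, so that $C_F(T)=T\times U_4$. The positive root group of $D\cong PGL_2$ has weight $1$ and lies in $U_2U_3U_6$. By $T$-equivariance it has the form
\[x_+(t)=x_2(a_2t^2)\,x_3(a_3t)\,x_6(a_6t);\]
compare \cite[Lemma 3.2]{St}. Suppose $a_3=0$. Then $U_4$ centralises this root group. Since $N_D(T)$ normalises $U_4$, it follows that $U_4$ centralises $D$, contrary to Lemma \ref{cent}. So $a_3\neq0$, and
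\begin{equation}\label{key}[x_+(t),x_4(s)]=x_6(a_3st).\end{equation}
Hence $Y$ contains $U_6$, and so it contains $Q(3)$ and $Q(2)$. Thus $Y=DQ(2)$. Its subgroup $DQ(3)$ is perfect and normal with commutative quotient, so it is $Y'$.

(ii) None of the three groups is reductive. Suppose one of them has a non-trivial unipotent normal subgroup $R$. By Lemma \ref{cent}, $D$ does not centralise $R$. So $R_\kb$ is $Q(3)$, $Q(2)$ or $Q$, by Lemma \ref{rad}. In these three cases $Q(3)$ comes from the $k$-group $R$, $[D,R]$ or $[R,R]$ respectively. By \eqref{fix}, its fixed space is then a five-dimensional $k$-subspace of $C$. This subspace is stable under right multiplication by $v$, which makes $C$ a vector space over $K$. Its dimension must therefore be even, a contradiction.

(iii) The scheme $D_\kb\cap Q(2)$ has no non-trivial $\kb$-points. Its Lie algebra is stable under $N_D(T)$. It does not contain $\Lie T$, and since $a_3\neq0$ it does not contain the line of weight $1$. So the intersection is trivial, and $Y_K=D_K\ltimes Q(2)$. The projection $Y_K\to D_K$ gives by adjunction a homomorphism $f:Y\to R_{K/k}(D_K)$, which is the natural inclusion on $D$.

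Over $\kb$ the target is $D\ltimes\Lie D$, and $f$ maps $Q(2)$ equivariantly to $\Lie D=\mathfrak{pgl}_2$. By $T$-equivariance, $f(x_6(s))=\lambda se_{12}$ and $f(x_4(s))=\theta(s)e_{11}$ for a scalar $\lambda$ and a polynomial $\theta$. We normalise the basis so that $x_+(t)$ sends $e_{11}$ to $e_{11}+te_{12}$. Applying $f$ to \eqref{key} gives $\theta(s)=\lambda a_3s$. If $\lambda=0$, then $\ker f$ is a $k$-form of $Q(2)$, contrary to (ii). So $\lambda\neq0$. Then $f$ maps $U_6$, $U_4$ and, by conjugation under $N_D(T)$, also $U_5$ isomorphically onto the three weight spaces. Hence $f$ is an isomorphism.

(iv) Such an element $g$ preserves the fixed algebra $K\otimes k_s$. This field has no non-trivial $k_s$-automorphisms, so $g\in F(k_s)$. The maximal tori of $Y_\kb$ are conjugate, and so are those of $Y'_\kb$. So $g$ lies in $Y(\kb)N_F(T)(\kb)$. Finally $N_F(T)=N_D(T)C_F(T)\leq Y$, as $F$ has Weyl group of order $2$.
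\end{proof}

\section{Pseudo-reductive subgroups: proof of Theorem 2}

We return to arbitrary $p$, and first show that our list is complete.

\begin{lemma}\label{list} Let $k=k_s$, and let $X$ be a pseudo-reductive subgroup of $G$ which is neither reductive nor commutative. Then one of the following holds.
\begin{enumerate}
\item[(a)] $X'$ has type $\bar A_1$ or $\tilde A_1$, and $X/X'$ is unipotent and non-trivial.
\item[(b)] $p=2$, and $X$ is one of the groups $F_K$, $Y(D)$, $Y(D)'$ of Section 4.
\end{enumerate}
\end{lemma}
\begin{proof} Let $R=R_u(X_\kb)\neq1$, and let $X_0$ be a Levi subgroup with maximal torus $T$. If $T$ had rank $2$, then $R$ would be generated by root groups of $G$, and so would be defined over $k$. Hence $T$ has rank $1$. As $X$ is not solvable, $X_0$ is of type $A_1$. By the Borel--Tits theorem \cite[3.1]{BT}, $X_\kb$ lies in a parabolic subgroup $P_1$ of $G_\kb$ with $R\leq R_u(P_1)$. This $P_1$ is maximal, and $X_0$ has type $\bar A_1$, $\tilde A_1$, $Z_1$ or $Z_2$.

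Suppose first that $X_0$ centralises $R$. By Lemma \ref{cent}, type $Z_1$ is impossible. For type $Z_2$ we would have $R=C_G(X_0)^\circ$, which is smooth and defined over $k$. So $X_0$ is one factor of a group $M$, and $R$ is a root group of the other factor. This is case (a).

Now suppose that $X_0$ does not centralise $R$. The conjugates of $T$ generate $X_0$, so $T$ has a non-zero weight on $\Lie R$. If $X_0$ has type $\bar A_1$ or $\tilde A_1$, then its roots are $\pm2$, while the non-zero weights on $\Lie R_u(P_1)$ are among $\pm1,\pm3$. By Lemma \ref{pr}(ii), this forces $p=2$; and the other two types exist only for $p=2$. Suppose $X_0$ has type $\tilde A_1$. Then $\Lie R_u(P_1)$ has composition factors of highest weights $0$ and $3$, the latter being four-dimensional. So $X$ has both $2$ and $3$ as roots, which is impossible.

By Lemma \ref{geom} we may therefore take $P_1=P$, $X_\kb\leq F_0$ and $T=T_0$. By Lemma \ref{rad}, $R\geq Q(3)$. If the line $\kb\e$ were defined over $k$, then so would be $P$ and $Q(3)$, and $X$ would not be pseudo-reductive. Hence
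\begin{equation}\label{irr}\text{the line $\kb\e$ is not defined over $k$.}\end{equation}

If $R=Q$, then $X_\kb=F_0$, and $K=C^X$ is a $k$-form of $\kb[\e]$. By \eqref{irr} it is a field, and $X=F_K$.

Let $R$ be $Q(2)$ or $Q(3)$. If $X_0$ has type $\bar A_1$, then $(X_0)_\kb=L_0$, since both groups are the pointwise stabiliser of $C^{T_0}$. So $X'_\kb=L_0Q(3)$, and $C^{X'}$ is a form of $\Delta$ which contains $\e$ over $\kb$. If $X_0$ has type $Z_2$, the same is true of $C^{X_0}$. The only null line of $\Delta$ is its commutator space, which is defined over $k$. So both cases contradict \eqref{irr}.

Thus $X_0=D(H,c)$ by Theorem 1. Now $\e$ lies in $\kb[v]$, whose only null line is spanned by $v+\sqrt c$. By \eqref{irr}, $c$ is not a square. Proposition \ref{Y}(i) shows that $X$ is $Y(X_0)$ or $Y(X_0)'$.
\end{proof}

\begin{lemma}\label{small} The pseudo-reductive, non-reductive subgroups which are commutative, or satisfy (a) over $k_s$, are as described in Theorem 2(i) and (ii).
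\end{lemma}
\begin{proof} In case (a), $X'$ determines $H$, and $X$ is the preimage under $\pi_1$ or $\pi_2$ of a non-trivial unipotent subgroup $U$ of $PGL_1(H)$. Suppose instead that $X$ is commutative, with maximal torus $S$. Then $S\neq1$, and $C_G(S)\geq X$ is not a torus. By Lemma \ref{rows}, $C_G(S)$ is $M(H,E)$ or $M(E,H)$. Its centre is $S$, and $X$ is the preimage of such a $U$ in $C_G(S)/S=PGL_1(H)$.

Over $\kb$, the preimage of $U$ in $GL_1(H)$ is the unit group of an algebra $\kb[\eta]$ with $\eta^2=0$. Its linear span is therefore a $k$-form $K\subset H$ of $\kb[\eta]$, and $U=GL_1(K)/\Gm$. So $X$ is $M(K,H)$, $M(H,K)$, $M(K,E)$ or $M(E,K)$. The geometric unipotent radical of each of these is the group $1+\kb\eta$ in one factor $SL_1(H)$ of $M$. It is defined over $k$ exactly when the line $\kb\eta$ is. Hence these groups are pseudo-reductive exactly when $K$ is a field. In that case $K$ is inseparable and $p=2$.

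The classes in (i) are found as in Lemma \ref{rows}. In (ii), $X$ determines $H$ through $C_G(S)$, and determines $K$ and $E$ through the $\pi_i$. So we need the orbits of $M(k)$ on pairs of subalgebras isomorphic to $(K,E)$. By the Skolem--Noether theorem, $H^\times\times H^\times$ is transitive on these pairs, with stabiliser $K^\times\times N_{H^\times}(E)$. By Hilbert's Theorem 90, $M(k)$ is the image of the kernel of the surjection $H^\times\times H^\times\to n(H^\times)$, $(g,h)\mapsto n(g)/n(h)$. This gives the stated quotient.
\end{proof}

If $X_{k_s}$ is the pointwise stabiliser of an inseparable quadratic field, then $K=C^X$ is such a field over $k$, and $X=F_K$. So Theorem 2(iii) follows from Lemma \ref{field} and Proposition \ref{Y}. It remains to treat (iv). By Proposition \ref{Y}(iv), the group $Y'$ determines $Y$ over $k_s$. Hence taking derived groups is a bijection between the classes of the two kinds, and we need only consider $Y$.

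For a non-square $c$ put $C_c=\Cay(M_2(k),c)$, $K=k(v)$ and $Y_c=Y(D(M_2(k),c))$. We identify $Y_c$ with $R_{K/k}(PGL_2)$.

\begin{lemma}\label{forms} The pairs $(C,X)$ such that $X_{k_s}$ has the form $Y(D)$ are classified by the pairs $(c,B)$ of Theorem 2(iv). The pair $(c,B)$ corresponds to the twist of $(C_c,Y_c)$ by $B$, and $X\cong R_{K/k}(PGL_1(B))$.
\end{lemma}
\begin{proof} Work first over $k_s$, with $X=Y(D)=R_{K/k}(D_K)$. Let $D_1$ be any Levi subgroup of $X$, and choose an isomorphism $D\to D_1$. The composite $D_K\to(D_1)_K\to D_K$ is an automorphism of $PGL_2$, so it is conjugation by an element of $D(K)=X(k_s)$. By adjunction, this element conjugates $D$ to $D_1$.

Now $D$ determines $H$ as the fixed algebra of $C_G(D)$, and so determines the line $k_sv=H^\perp\cap C^X$. Since $X$ fixes this line, all Levi subgroups of $X$ give the same line. If $X$ is defined over $k$, the line is therefore Galois stable and descends to $k$. So we may take $v\in C$, and the class of $c=v^2$ in $k^\times/k^{\times2}$ is an invariant of $(C,X)$.

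Quaternion algebras split over $k_s$, so the pairs with invariant $c$ are exactly the $k_s/k$-forms of $(C_c,Y_c)$. Here we use that $k^\times/k^{\times2}\to k_s^\times/k_s^{\times2}$ is injective. By Proposition \ref{Y}(iv), these forms are classified by $H^1(k,Y_c)=H^1(K,PGL_2)$, that is, by quaternion algebras $B$ over $K$. Twisting $Y_c$ by $B$ gives $R_{K/k}(PGL_1(B))$.
\end{proof}

\begin{lemma} The twist of $C_c$ by $B$ is $O(c,B)$.\end{lemma}
\begin{proof} Write $B=[a,b)$. Replacing $a$ by $a^2$ does not change $B$, so we may assume that $a\in k$. Let $E=k[x]/(x^2+x+a)$. If $E$ is split, then $B$ and both octonion algebras are split. So let $E$ be a field, with non-trivial automorphism $\sigma$. The class of $B$ is given by the cocycle
\[\sigma\mapsto w=\diag(b,1)\,j\in PGL_2(K)=Y_c(k),\qquad j=e_{12}+e_{21}.\]

Let $T$ be the diagonal torus of $D$. Right multiplication by $v$ makes $C_c$ a vector space over $K$, on which $Y_c$ acts linearly. The non-trivial weight spaces of $T$ are the $K$-lines $V_+=e_{12}K$ and $V_-=e_{21}K$. We identify each of them with $K$. Then $j$ interchanges them by the identity map. They are totally singular, and are paired by $\langle y,y'\rangle=\ell(yy')$, where $\ell(y_0+y_1v)=y_0$.

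The group $Z=R_{K/k}(T_K)$ acts on $V_\pm$ through homomorphisms $Z\to R_{K/k}(\Gm)$. These correspond to characters of $Z_K$. As $Z_K/T_K$ is unipotent, they are determined by their restrictions to $T$. Hence $\diag(b,1)$ acts on $V_\pm$ as $b^{\pm1}$.

The element $w$ normalises $T$. So the twisted algebra is the orthogonal sum of a quaternion algebra $H_1$, the twist of $C_c^T$, and the space of vectors $y+w\sigma(y)$ with $y\in V_+\otimes E$. Such a vector has norm $\ell(b^{-1}y\sigma(y))$. Substitute $y=b(u_0+u_1v)$ with $u_0,u_1\in E$. The norm on $H_1^\perp$ becomes
\[\varphi=b_0\,n(u_0)+cb_0\,n(u_1)+cb_1\langle u_0,u_1\rangle .\]
If $b_0=0$, then $\varphi$ is isotropic and the algebra is split. Otherwise, since $b^2=b_0^2+cb_1^2$,
\[\varphi=b_0\,n\!\left(u_0+cb_1b_0^{-1}u_1\right)+cb^2b_0^{-1}\,n(u_1).\]
This is $b_0$ times the norm form of $[a,cb^2)$. But $\varphi$ is also similar to the norm of $H_1$. So $H_1\cong[a,cb^2)$, and the twisted algebra is $\Cay(H_1,b_0)$.
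\end{proof}

This completes the proof of Theorem 2.

\section{Complete reducibility: proof of Corollary 3}

First let $p=2$ and $D=D(H,c)$, with $c$ a non-square. As a $D_\kb$-module, $C_\kb$ is the sum of two copies of $M_2(\kb)$. A submodule of $M_2(\kb)$ with a non-zero weight contains $e_{12}$, and hence contains $1$. So all simple submodules of $C_\kb$ are trivial. Every non-zero $D$-stable subspace of $C$ therefore meets the field $C^D=k[v]$ non-trivially, and is not null. Hence $D$ lies in no proper parabolic $k$-subgroup. Over $k_s$ each group in Theorem 2(iii) and (iv) contains such a $D$, so the same holds for these groups.

Still with $p=2$, the groups $D(H,1)$ and $Z_2(H,d)$ fix a non-zero null vector. This is $1+v$ in the first case, and $1\in H^0=W$ in the second. By Lemma \ref{stab} they lie in a proper parabolic $k$-subgroup. They lie in no proper Levi subgroup, since the derived groups of these are trivial or of type $\bar A_1$ or $\tilde A_1$. So they are not $G$-cr over $k$. They are pairwise non-conjugate by Theorem 1, and $\Cay(H,1)$ is split for every $H$. The same argument over $\kb$ shows that no $D(H,c)$ is $G$-cr over $\kb$.

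Finally, let $X$ be any other pseudo-reductive subgroup lying in a proper parabolic $k$-subgroup $P_1$. By Lemma \ref{geom} and the two theorems, $X'$ is trivial or of type $\bar A_1$ or $\tilde A_1$. Choose a maximal $k$-torus $S$ of $X$, and a maximal $k$-torus $S_1$ of $P_1$ containing it. Let $L$ be the Levi $k$-subgroup of $P_1$ containing $S_1$. It contains every reductive subgroup of $P_1$ which contains $S_1$.

If $X'\neq1$, then $S_1$ centralises $Z(X')\leq S$. So $S_1$ stabilises $H=C^{Z(X')}$ and normalises $X'$. Thus $X'S_1$ is reductive, and $X'\leq L$.

If $C_X(S)=S$, then $C_X(S)\leq L$. Otherwise, by the proof of Lemma \ref{small}, we have $C_G(S)/S=PGL_1(H)$ and $C_X(S)/S=GL_1(K)/\Gm$ with $K$ a field. The latter group lies in no proper parabolic $k$-subgroup of the former. So the parabolic subgroup $P_1\cap C_G(S)$ of $C_G(S)$ is the whole group, and $C_X(S)\leq C_G(S)\leq L$.

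Therefore $X=X'C_X(S)\leq L$, and $X$ is $G$-cr over $k$. \qed

{\small
\begin{thebibliography}{99}
\bibitem{AEMN} P. Alberca Bjerregaard, A. Elduque, C. Mart\'in Gonz\'alez and F. J. Navarro M\'arquez, On the Cartan--Jacobson theorem, J. Algebra 250 (2002).
\bibitem{BLU} F. Bannuscher, A. Litterick and T. Uchiyama, Complete reducibility of subgroups of reductive algebraic groups over nonperfect fields IV: an $F_4$ example, arXiv:2011.13659.
\bibitem{BRSS} M. Bate, G. R\"ohrle, D. Sercombe and D. I. Stewart, A construction of pseudo-reductive groups with non-reduced root systems, Transform. Groups (2024).
\bibitem{BGL} C. Beli, P. Gille and T.-Y. Lee, On maximal tori of algebraic groups of type $G_2$, Pacific J. Math. 279 (2015).
\bibitem{BT} A. Borel and J. Tits, \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I, Invent. Math. 12 (1971).
\bibitem{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.
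\bibitem{Dy} E. B. Dynkin, Semisimple subalgebras of semisimple Lie algebras, Mat. Sbornik 30 (1952).
\bibitem{EKM} R. Elman, N. Karpenko and A. Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc., 2008.
\bibitem{Fi} A. Fiori, Classification of certain subgroups of $G_2$, arXiv:1501.03431.
\bibitem{Ho} N. Hooda, Invariants mod-2 and subgroups of $G_2$ and $F_4$, J. Algebra 411 (2014).
\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.
\bibitem{LST} A. J. Litterick, D. I. Stewart and A. R. Thomas, Complete reducibility and subgroups of exceptional algebraic groups, arXiv:2209.11310.
\bibitem{LT} A. J. Litterick and A. R. Thomas, Complete reducibility in good characteristic, Trans. Amer. Math. Soc. 370 (2018).
\bibitem{LT2} A. J. Litterick and A. R. Thomas, Complete reducibility in bad characteristic, arXiv:2304.08388.
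\bibitem{Ser} D. Sercombe, Maximal connected $k$-subgroups of maximal rank in connected reductive algebraic $k$-groups, Trans. Amer. Math. Soc. Ser. B 9 (2022).
\bibitem{Se1} J.-P. Serre, Exemples de plongements des groupes $PSL_2(\mathbb F_p)$ dans des groupes de Lie simples, Invent. Math. 124 (1996).
\bibitem{Se2} J.-P. Serre, Compl\`ete r\'eductibilit\'e, S\'eminaire Bourbaki 932, Ast\'erisque 299 (2005).
\bibitem{SV} T. A. Springer and F. D. Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer, 2000.
\bibitem{St} D. I. Stewart, The reductive subgroups of $G_2$, J. Group Theory 13 (2010); arXiv:0903.4137.
\bibitem{St2} D. I. Stewart, The reductive subgroups of $F_4$, Mem. Amer. Math. Soc. 223 (2013).
\bibitem{U} T. Uchiyama, Complete reducibility of subgroups of reductive algebraic groups over nonperfect fields I, arXiv:1511.08520.
\end{thebibliography}}

\end{document}
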